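\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ot}{\stackrel{\otimes}{,}}

\begin{document}

\title{Local residues and the quadratic form\\ of a factorized Lax matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Soloviev proved that the quadratic Krichever-Phong form becomes elementary when the Lax matrix is
written as a product of single-pole factors. We give a short proof covering the three cases of his
theorem: rational, elliptic with Tyurin parameters, and Sklyanin's. The form is a sum of local residues,
and this sum is additive over the factors. The contribution of an elliptic factor is read off from
a symmetry of the Cauchy matrix, or from one residue of the r-matrix.
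\end{abstract}

\section{Introduction}

Many integrable systems are flows $\dot L=[P,L]$ on a space of meromorphic $N\times N$ matrix functions
$L(z)$, where $z$ runs over a rational or an elliptic curve $\Gamma$. Write $L\Psi=\Psi K$ with $K$ diagonal,
and let $\delta$ be the exterior derivative along the parameters of $L$ at fixed $z$.
The quadratic member of the Krichever-Phong family of two-forms~\cite{KP98,K04} is
\begin{equation}\label{KP}
\omega_2=-\frac12\sum_\gamma \res_\gamma \Omega\,dz,\qquad
\Omega=\Tr\left(\Psi^{-1}L^{-1}\delta L\wedge\delta\Psi-\Psi^{-1}\delta\Psi\wedge K^{-1}\delta K\right).
\end{equation}
Here $\gamma$ runs over the poles of $L$ and of $dz$ and over the zeros of $\det L$.
One restricts $\omega_2$ to the \emph{leaves}, on which $\delta\ln K\,dz$ has no poles at these points.
The same spaces carry the Sklyanin bracket~\cite{Sk82}
\begin{equation}\label{R}
\{L(u)\ot L(v)\}=[r(u-v),L(u)\otimes L(v)].
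\end{equation}
We call a bracket \emph{inverse} to a form $\omega$ if $\omega(\xi',\xi_f)=\xi'f$ for all functions $f$ and
tangent vectors $\xi'$, where $\xi_f=\{\,\cdot\,,f\}$.

The main result of Soloviev's paper~\cite{S08} is that a multiplicative representation of $L$ linearizes
these structures. It has three cases.
\begin{itemize}
\item For a rational matrix $L=L_0\prod_i\bigl(I+p_iq_i^T/(z-z_i)\bigr)$, the form is
$\sum_i\delta p_i^T\wedge\delta q_i$.
\item For an elliptic matrix with Tyurin parameters, the factors supply explicit Darboux coordinates.
\item For Sklyanin's matrix with $d$ poles, the bracket is a product of $d$ single-pole brackets, and it
inverts $\omega_2$ up to normalization.
\end{itemize}
These are Theorems 2, 3 and 6 of~\cite{S08}, and Theorems~\ref{T:rat}, \ref{T:ell} and~\ref{T:skl} below.
The by-products of that paper (the extended Sklyanin algebra and the cubic bracket) are not treated here.

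In the first two cases, the proof in~\cite{S08} follows Krichever~\cite{K04}. It introduces the eigenvectors
of all $d$ cyclic rearrangements of the product and expands them at the singular points. In the second case
it ends with a long simplification, which is omitted there. The third case rests on twelve Riemann relations
and on a result of Hurtubise and Markman~\cite{HM02}. More recently, a closely related chain of elliptic Cauchy
matrices was studied in~\cite{ZZ21,MZ25}, from the side of canonical brackets and r-matrices.

We remove the eigenvectors at the first step. Each residue in~(\ref{KP}) is a local invariant of $L$ that
obeys a product rule. The correction term in this rule is a global function of $z$, so its residues add up
to zero, and only a single factor has to be examined. For a rational factor this takes two lines.
The inverse of an elliptic Cauchy matrix is, up to diagonal factors, its reflected transpose, and this
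gives a linear equation for its form. For a Sklyanin factor, the pole of the r-matrix gives the answer.
Apart from elementary properties of elliptic functions, the only outside input is Frobenius' determinant formula.

Several ingredients are known. The symbol $(g|h)$ below is the Polyakov-Wiegmann cocycle~\cite{PW84}.
Its calculus for longer words is due to \v Severa~\cite{Se12}, who extended a formula of
Alekseev, Malkin and Meinrenken~\cite{AMM98}. Local residues of the type~(\ref{local}) were used by Elliott and
Pestun~\cite{EP19} to describe the leaves of the rational Sklyanin bracket, and Lemma~\ref{L:dual} is an elliptic
version of their comparison with that bracket. What we add is the use of these tools to
evaluate~(\ref{KP}) on a product, together with the symmetry argument of Section~\ref{S:ell}.

A matrix function is \emph{regular} at $\gamma$ if it is holomorphic and invertible there, and \emph{singular}
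otherwise. As in~\cite{S08}, $L$ is always in general position. This means that different factors have
different singular points, and that at each point $\gamma$ in~(\ref{KP}) the matrix $\Psi$ can be taken regular.
(For Tyurin points the last condition is stated in Section~\ref{S:ell}.) Each eigenvalue is then
a power of $z-\gamma$ times a regular function. So at a finite pole or zero $\gamma$ of an eigenvalue, the
condition defining the leaves is just $\delta\gamma=0$.

\section{Local forms and the product rule}

Matrix-valued one-forms satisfy $\Tr(a\wedge b)=-\Tr(b\wedge a)$, and in particular $\Tr(a\wedge a)=0$.
For $g=g_1\cdots g_n$, let $\delta g\,g^{-1}=\vartheta_1+\dots+\vartheta_n$ be the Leibniz expansion, where
$\vartheta_i$ is the term containing $\delta g_i$. The \emph{symbol} of the word $g_1,\dots,g_n$ is
$$
(g_1|\cdots|g_n)=\sum_{i<j}\Tr(\vartheta_i\wedge\vartheta_j);\qquad\text{thus}\quad
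(g|h)=\Tr(g^{-1}\delta g\wedge\delta h\,h^{-1}).
$$
The definition gives the \emph{merging rule}:
\begin{quote}
replacing a block of consecutive letters by its product decreases the symbol by the symbol of the block.
\end{quote}
Clearly $(g|g^{-1})=0$, a letter $I$ may be deleted, and scalar factors independent of the parameters
play no role. If we reverse a word and invert every letter, or reverse it and transpose every letter,
the symbol changes sign. This is evident for two letters, and follows in general by merging.

By definition $\Omega=(L|\Psi)-(\Psi|K)$. Merging the words $(\Psi|K|\Psi^{-1}|\Psi)$ and $(g|h|K|h^{-1}|g^{-1})$
in two ways each, we get
\begin{equation}\label{Omega}
\Omega=-(\Psi|K|\Psi^{-1}),\qquad (gh|K|(gh)^{-1})=(h|K|h^{-1})+(g|hKh^{-1}|g^{-1}).
\end{equation}
Hence a change of normalization $\Psi\to\Psi V$, with $V$ diagonal, adds $2\Tr(\delta\ln K\wedge\delta\ln V)$
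to $\Omega$. On a leaf this does not affect the residue at any point where $\delta\ln V$ is holomorphic.
A gauge transformation $L\to gLg^{-1}$, $\Psi\to g\Psi$ acts by
\begin{equation}\label{gauge}
\Omega\to\Omega-(g|L|g^{-1}).
\end{equation}
If $L$ is single-valued on $\Gamma$ and $g$ does not depend on $z$, the residues of the extra term add up to zero.
So $\omega_2$ is gauge invariant.

We say that $B(z)$ is \emph{tame} at a finite point $\gamma$ if $\delta B=XB-BY$, where the matrix one-forms
$X,Y$ are holomorphic in $z$ at $\gamma$. In this case we put
\begin{equation}\label{local}
\varpi_\gamma(B)=\res_\gamma\Tr(X\wedge BYB^{-1})\,dz=\res_\gamma\Tr(B^{-1}\delta B\wedge Y)\,dz.
\end{equation}

\begin{lemma}\label{L:prod}
(i) The form $\varpi_\gamma(B)$ is independent of the choice of $X,Y$. It vanishes if $B$ is regular at $\gamma$,
and $\varpi_\gamma(B^{-1})=\varpi_\gamma(B^T)=-\varpi_\gamma(B)$.

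(ii) If one of $g_1,\dots,g_n$ is tame at $\gamma$ and the others are regular, then the product is tame, and
\begin{equation}\label{prod}
\varpi_\gamma(g_1\cdots g_n)=\sum_i\varpi_\gamma(g_i)-\res_\gamma(g_1|\cdots|g_n)\,dz.
\end{equation}
\end{lemma}

\begin{proof}
(i) The value of the form on tangent vectors $\xi',\xi$ is the residue of
$\Tr(X_{\xi'}BY_\xi B^{-1}-X_\xi BY_{\xi'}B^{-1})$. Use $\xi'B=X_{\xi'}B-BY_{\xi'}$ to eliminate $X_{\xi'}$ from
the first term and $Y_{\xi'}$ from the second. Dropping holomorphic terms, we find
\begin{equation}\label{pair}
\varpi_\gamma(B)(\xi',\xi)=\res_\gamma\Tr\left(B^{-1}(\xi'B)\,Y_\xi+(\xi'B)B^{-1}X_\xi\right)dz.
\end{equation}
This does not involve $X_{\xi'},Y_{\xi'}$. By skew-symmetry it does not depend on the choice of $X_\xi,Y_\xi$ either.
For regular $B$ take $X=\delta B\,B^{-1}$ and $Y=0$. For $B^{-1}$ and $B^T$, replace $(X,Y)$ by $(Y,X)$ and
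$(-Y^T,-X^T)$ respectively.

(ii) If $G$ is regular, then $GB$ is tame with the pair $(\delta G\,G^{-1}+GXG^{-1},\,Y)$. Since
$BYB^{-1}=X-\delta B\,B^{-1}$,
$$
\varpi_\gamma(GB)=\varpi_\gamma(B)+\res_\gamma\Tr(G^{-1}\delta G\wedge BYB^{-1})\,dz
=\varpi_\gamma(B)-\res_\gamma(G|B)\,dz.
$$
The case $BG$ follows by inversion, and longer words follow by merging.
\end{proof}

\begin{lemma}\label{L:KP}
If $\Psi$ is regular and $\delta\ln K$ is holomorphic at a finite point $\gamma$, then $L$ is tame there and
$\res_\gamma\Omega\,dz=\varpi_\gamma(L)$.
\end{lemma}

\begin{proof}
The matrix $K$ is tame with $X=\delta\ln K$ and $Y=0$, so $\varpi_\gamma(K)=0$. Apply~(\ref{prod}) to
$L=\Psi K\Psi^{-1}$ and compare with~(\ref{Omega}).
\end{proof}

At its own singular point, a factor of $L$ differs from $L$ by regular matrices, so it is tame too.
Thus on a leaf we may apply~(\ref{prod}) to the multiplicative representation.

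\section{The rational case}

Let $z_1,\dots,z_d$ be fixed. Let $L_0$ be diagonal with distinct nonzero entries, which a gauge transformation
achieves in general position. Consider
\begin{equation}\label{rat}
L=L_0B_1\cdots B_d,\qquad B_i=I+\frac{p_iq_i^T}{z-z_i}.
\end{equation}
The factor $B_i$ is singular only at $z_i$ and at $z_i^-=z_i-q_i^Tp_i$. At infinity, write $K=K_0+K_1/z+O(z^{-2})$.

\begin{theorem}\label{T:rat}
The leaves are given by $\delta K_0=\delta K_1=0$ and $\delta(q_i^Tp_i)=0$. On them
$$
\omega_2=\sum_{i=1}^d\delta p_i^T\wedge\delta q_i .
$$
This form is symplectic modulo diagonal gauge transformations and the rescalings
$(p_i,q_i)\to(t_ip_i,t_i^{-1}q_i)$, which do not change $L$.
\end{theorem}

\begin{proof}
The stated conditions say that $\delta z_i^-=0$ and that $\delta\ln K=O(z^{-2})$, so they define the leaves.
Taking $\Psi=I+O(1/z)$, we see that $\Omega=O(z^{-2})$ has no residue at infinity. The rational function
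$(L_0|B_1|\cdots|B_d)$ is also $O(z^{-2})$, so its finite residues add up to zero.
By Lemmas~\ref{L:prod} and~\ref{L:KP},
$$
\omega_2=-\frac12\sum_{i}\sum_{\gamma\ne\infty}\varpi_\gamma(B_i).
$$
Fix a factor and drop its index. The group $GL(N)$ is transitive on the pairs $(p,q)$ with a given nonzero
value of $q^Tp$. Hence $\delta p=Xp$ and $\delta q^T=-q^TX$ for some $X$ independent of $z$. Then
$\delta B=XB-BX$ for all $z$, and $\sum_\gamma\varpi_\gamma(B)$ is the coefficient of $1/z$ in
$\Tr(B^{-1}\delta B\wedge X)$ at infinity. This coefficient is
$$
\Tr\bigl(\delta(pq^T)\wedge X\bigr)=-\delta p^T\wedge\delta q+\delta q^T\wedge\delta p=-2\,\delta p^T\wedge\delta q,
$$
which proves the formula.

Finally, $K_0=L_0$, and $K_0^{-1}K_1$ is the diagonal part of $\sum_ip_iq_i^T$. Its entries and the functions
$q_i^Tp_i$ are Hamiltonians of the two torus actions in the statement. The kernel of a symplectic form
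on a generic common level set of some functions is spanned by their Hamiltonian vector fields.
This gives the last claim.
\end{proof}

The bracket inverse to $\sum\delta p_i^T\wedge\delta q_i$ is $\{q_i^a,p_j^b\}=\delta_{ij}\delta_{ab}$.
If $\mathcal P$ is the permutation matrix, it gives
$$
\{B_i(u)\ot B_i(v)\}=\frac{[p_iq_i^T\otimes I,\mathcal P]}{(u-z_i)(v-z_i)}
=\Bigl[\frac{\mathcal P}{u-v},B_i(u)\otimes B_i(v)\Bigr].
$$
By the Leibniz rule, $L$ then satisfies~(\ref{R}) with $r(z)=\mathcal P/z$.

\medskip\noindent\emph{Remark.} A generic matrix $L_0+\sum a_ib_i^T/(z-z_i)$ has the form~(\ref{rat}),
by the following known argument~\cite{B04,S08}. Take a zero $z_d^-$ of $\det L$, put $q_d=b_d$, and choose
$p_d\in\ker L(z_d^-)$ with $q_d^Tp_d=z_d-z_d^-$. Then $B_d^{-1}=I-p_dq_d^T/(z-z_d^-)$, so $LB_d^{-1}$ is holomorphic
at $z_d$ and $z_d^-$, and we can iterate. The procedure only requires certain algebraic functions of $L$
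not to vanish. It succeeds for generic products, hence for generic $L$.

\section{The elliptic case with Tyurin parameters}\label{S:ell}

Let $\sigma,\zeta$ be the Weierstrass functions of an elliptic curve $\Gamma$, and let $N,d\ge2$.
The index $m$ is taken modulo $d$. The chain of~\cite{K04,S08} is $L=B_d\cdots B_1$, where
$$
B_m^{ij}=f_m^i\,\frac{\sigma(z+q_{m+1}^i-q_m^j-z_m)\,\sigma(z-q_{m+1}^i)}
{\sigma(z-z_m)\,\sigma(q_{m+1}^i-q_m^j)\,\sigma(z-q_m^j)} .
$$
Put $z_m^-=z_m+\sum_i(q_m^i-q_{m+1}^i)$. The points $z_m,z_m^-,q_m^i$ are assumed distinct on $\Gamma$.

We identify vectors with diagonal matrices, and set $D_x=\diag\,\sigma(z-x^i)$. Then
$$
B_m=D_{q_{m+1}}f_m\,C_m\,D_{q_m}^{-1},\qquad
C_m^{ij}=\frac{\sigma(z-z_m+q_{m+1}^i-q_m^j)}{\sigma(z-z_m)\,\sigma(q_{m+1}^i-q_m^j)},
$$
so that $L=D_{q_1}\tilde LD_{q_1}^{-1}$ with $\tilde L=f_dC_d\cdots f_1C_1$.
At the Tyurin points $q_1^i$, the matrix $L$ has poles, while $K$ is regular. As in~\cite{S08}, general position
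at these points means that $\tilde\Psi=D_{q_1}^{-1}\Psi$ is regular.

\begin{theorem}\label{T:ell}
The leaves are given by $\delta z_m=\delta z_m^-=0$, and $2d-1$ of these conditions are independent. On the leaves
\begin{equation}\label{ell}
\omega_2=\sum_{m=1}^d\sum_{i=1}^N\delta\ln\left(
\frac{f_{m-1}^i\prod_{p\ne i}\sigma(q_m^i-q_m^p)}{\prod_{p=1}^N\sigma(q_m^i-q_{m+1}^p)}\right)\wedge\delta q_m^i .
\end{equation}
Modulo the rescalings $f_m\to t_mf_m$ with $\prod t_m=1$, which do not change $L$, this is a symplectic form
on a space of dimension $2d(N-1)+2$.
\end{theorem}

We first extend additivity to quasi-periodic matrices. Say that $M(z)$ has \emph{type} $(x,y)$ if $D_xMD_y^{-1}$
is elliptic. Equivalently, $M(z+\lambda)=e^{\eta x}M(z)e^{-\eta y}$ for each period $\lambda$, where
$\eta=\zeta(z+\lambda)-\zeta(z)$. For example, $C_m$ has type $(q_{m+1},q_m)$. For a matrix of a given type
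that is tame everywhere, define
$$
W(M)=\sum_{\gamma\in\Gamma}\Bigl(\varpi_\gamma(M)-\res_\gamma(D_x|M|D_y^{-1})\,dz\Bigr).
$$

\begin{lemma}\label{L:W}
The summand is periodic in $\gamma$, so $W$ is well defined. Moreover:

(i) $W(M'M)=W(M')+W(M)$ if $M'$ and $M$ have types $(x',x)$ and $(x,y)$ and no common singular point;

(ii) $W(f)=-2\sum_i\delta\ln f^i\wedge\delta x^i$ if $f$ is diagonal, independent of $z$, and of type $(x,x)$;

(iii) $W(M^{-1})=-W(M)$ and $W(M^*)=W(M)$, where $M^*(z)=M(a-z)^T$ and $\delta a=0$.
Both $M^{-1}$ and $M^*$ have type $(y,x)$.
\end{lemma}

\begin{proof}
We shall use that $(H|H')=0$ when $H,H'$ are diagonal and their $i$-th entries depend only on $z$ and $x^i$.
The reason is that $\delta x^i\wedge\delta x^i=0$.

Put $H_x=e^{\eta x}$. A shift by $\lambda$ replaces $M$ by $H_xMH_y^{-1}$ and, up to a scalar independent of $x$,
replaces $D_x$ by $D_xH_x^{-1}$. Merging $(D_xH_x^{-1}|H_x|M|H_y^{-1}|H_yD_y^{-1})$ in two ways shows that
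the symbol in $W$ decreases by $(H_x|M|H_y^{-1})$. By~(\ref{prod}), $\varpi_\gamma(M)$ decreases by the residue of
the same function. This proves periodicity.

(i) Merging $(D_{x'}|M'|D_x^{-1}|D_x|M|D_y^{-1})$ in two ways gives
\begin{multline*}
(D_{x'}|M'M|D_y^{-1})+(M'|M)\\
=(D_{x'}|M'|D_x^{-1})+(D_x|M|D_y^{-1})+(D_{x'}M'D_x^{-1}|D_xMD_y^{-1}).
\end{multline*}
The last term is elliptic, so its residues add up to zero. Now apply~(\ref{prod}).

(ii) Here $\varpi_\gamma(f)=0$ and $(D_x|f|D_x^{-1})=2\sum_i\zeta(z-x^i)\,\delta\ln f^i\wedge\delta x^i$.

(iii) Inversion changes the sign of both terms of $W$. So does transposition, and the substitution $z\to a-z$
changes the sign of all residues once more. Thus $W(M)$ equals the sum defining $W(M^*)$, except that each
$D_x$ is replaced by $D_x(a-z)^{-1}$, and likewise for $D_y$. Up to a scalar independent of $x$, this matrix is
$E_xD_x$, where
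$$
E_x=\diag\frac{\sigma(z)\,\sigma(a-z)}{\sigma(z-x^i)\,\sigma(a-z-x^i)}
$$
is elliptic. Since $(E_x|D_x)=0$, the merging rule shows that the replacement adds
$(E_y|D_yM^*D_x^{-1}|E_x^{-1})$ to the symbol. This function is elliptic and contributes nothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ell}]
Fix $m$ and write $x=q_{m+1}$, $y=q_m$, $C=C_m$. Frobenius' formula~\cite{F82} states that
$$
\det C=\frac{\sigma(z-z_m+\sum_i(x^i-y^i))}{\sigma(z-z_m)}\cdot
\frac{\prod_{i<j}\sigma(x^i-x^j)\,\sigma(y^j-y^i)}{\prod_{i,j}\sigma(x^i-y^j)} .
$$
So $C$ is singular only at $z_m$ and $z_m^-$, and the leaves are as stated. The only relation between their
equations comes from $\sum z_m=\sum z_m^-$. The minors of $C$ are matrices of the same kind, so
Cramer's rule gives
$$
(C^{-1})^{kl}=\alpha^k\,\frac{\sigma(z-z_m^-+y^k-x^l)}{\sigma(z-z_m^-)\,\sigma(y^k-x^l)}\,\beta^l,
$$
where
$$
\alpha^k=\frac{\prod_p\sigma(y^k-x^p)}{\prod_{p\ne k}\sigma(y^k-y^p)},\qquad
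\beta^l=\frac{\prod_p\sigma(x^l-y^p)}{\prod_{p\ne l}\sigma(x^l-x^p)} .
$$
As $\sigma$ is odd, this says that
$$
C^{-1}=-\alpha\,C^*\beta\qquad\text{with}\quad a=z_m+z_m^- .
$$
On a leaf $\delta a=0$, and $\tilde L$ and its factors are tame by Lemma~\ref{L:KP}. Applying $W$ to the last identity,
we obtain $-W(C)=W(\alpha)+W(C)+W(\beta)$. Therefore
\begin{equation}\label{WC}
W(C)=\sum_i\left(\delta\ln\alpha^i\wedge\delta y^i+\delta\ln\beta^i\wedge\delta x^i\right).
\end{equation}
The numerators of $\alpha$ and of $\beta$ contribute the same form
$\sum_{i,j}\zeta(x^i-y^j)\,\delta x^i\wedge\delta y^j$ to~(\ref{WC}). The denominators contribute one and the same
expression, evaluated at $q_m$ and at $q_{m+1}$. After summation over $m$, the two halves of~(\ref{WC}) are
therefore equal.

By~(\ref{gauge}), $\Omega=\tilde\Omega-(D_{q_1}|\tilde L|D_{q_1}^{-1})$, where $\tilde\Omega$ is built from $\tilde L$ and
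$\tilde\Psi$. Lemma~\ref{L:KP}, applied to $\tilde L$, now gives $-2\omega_2=W(\tilde L)$. Hence
$$
\omega_2=-\frac12\sum_m\bigl(W(f_m)+W(C_m)\bigr)
=\sum_{m,i}\left(\delta\ln f_m^i\wedge\delta q_{m+1}^i-\delta\ln\alpha_m^i\wedge\delta q_m^i\right),
$$
and this is~(\ref{ell}).

The right side of~(\ref{ell}) is in Darboux form on the $2dN$-dimensional space of all $(f,q)$.
The functions $z_m^--z_m$, of which $d-1$ are independent, are Hamiltonians of the rescalings in the statement.
So the reduced space is symplectic, and its dimension is $2dN-2(d-1)$.
\end{proof}

\section{Sklyanin's case: one pole}

Now $N=2$ and $\Gamma=\mathbb C/(\mathbb Z+\tau\mathbb Z)$. We use the Pauli matrices $\sigma_a$ and the theta functions
of~\cite{M83}; an omitted argument is zero. Put
$$
\phi(w,z)=\frac{\theta_{11}'\,\theta_{11}(w+z)}{\theta_{11}(w)\,\theta_{11}(z)},
$$
$$
w_1=e^{\pi\imath z}\phi\Bigl(\frac\tau2,z\Bigr),\qquad
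w_2=e^{\pi\imath z}\phi\Bigl(\frac{1+\tau}2,z\Bigr),\qquad
w_3=\phi\Bigl(\frac12,z\Bigr).
$$
The functions $w_a$ are odd, have residue $1$ at $z=0$, and satisfy the classical relations
$$
w_1^2-w_3^2=\pi^2\theta_{00}^4,\qquad w_2^2-w_3^2=\pi^2\theta_{01}^4,\qquad w_1^2-w_2^2=\pi^2\theta_{10}^4 .
$$
With $e_0=I$ and $e_a=w_a\sigma_a/(\pi\imath)$, Sklyanin's Lax matrix and r-matrix are
$$
S(z)=\sum_{\mu=0}^3s_\mu e_\mu(z),\qquad r(z)=-\frac1{2\pi}\sum_{a=1}^3w_a(z)\,\sigma_a\otimes\sigma_a .
$$
The matrix $S$ obeys
\begin{equation}\label{twist}
S(z+1)=\sigma_3S(z)\sigma_3,\qquad S(z+\tau)=\sigma_1S(z)\sigma_1,
\end{equation}
and so does $r$ in each tensor factor. A holomorphic solution of~(\ref{twist}) is a constant scalar. Hence the $e_\mu$
form a basis of the solutions whose only pole on $\Gamma$ is at most a simple pole at $0$.

The Sklyanin algebra~\cite{Sk82} is the Poisson bracket
\begin{equation}\label{skl}
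\begin{aligned}
\{s_0,s_1\}&=-\theta_{01}^4s_2s_3,&\{s_0,s_2\}&=\theta_{00}^4s_1s_3,&\{s_0,s_3\}&=-\theta_{10}^4s_1s_2,\\
\{s_1,s_2\}&=-s_0s_3,&\{s_1,s_3\}&=s_0s_2,&\{s_2,s_3\}&=-s_0s_1 .
\end{aligned}
\end{equation}
The next lemma is Sklyanin's. We include a proof in order to fix the normalization.

\begin{lemma}\label{L:skl}
With the bracket~(\ref{skl}), the matrix $S$ satisfies~(\ref{R}).
\end{lemma}

\begin{proof}
The right side of~(\ref{R}) has no pole at $u=v$, because $\sum_a\sigma_a\otimes\sigma_a=2\mathcal P-I$ commutes with
$S(u)\otimes S(u)$. It obeys~(\ref{twist}) in each variable, so it equals $\sum c_{\mu\nu}\,e_\mu(u)\otimes e_\nu(v)$.
The matrix $c$ is skew since $r$ is odd. Take the residue at $u=0$. For distinct $a,b,c$ we have
$$
[\sigma_b\otimes\sigma_b,\sigma_c\otimes S]=\imath\epsilon_{abc}\,\sigma_a\otimes(\sigma_bS+S\sigma_b),
$$
so the coefficient of $\sigma_a$ in the first tensor factor gives
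$$
\sum_\nu c_{a\nu}e_\nu(v)=\sum_{b,c}\epsilon_{abc}\,s_c\left(\pi^{-2}w_b^2(v)\,s_b\,e_0-s_0\,e_b(v)\right).
$$
Thus $c_{ab}=-s_0s_c$ and $c_{a0}=\pi^{-2}(w_b^2-w_c^2)s_bs_c$ for cyclic $(a,b,c)$. These are the
brackets~(\ref{skl}).
\end{proof}

Define
$$
I_1=s_0^2+\theta_{00}^4s_1^2+\theta_{01}^4s_2^2,\qquad I_2=s_1^2+s_2^2+s_3^2,
$$
so that $\det S=I_1+\pi^{-2}w_3^2I_2$.

\begin{lemma}\label{L:dual}
The generic symplectic leaves of~(\ref{skl}) are the surfaces $\delta I_1=\delta I_2=0$. On them $S$ is tame everywhere,
and the bracket is inverse to $\frac\pi2\sum_{\gamma\in\Gamma}\varpi_\gamma(S)$.
\end{lemma}

\begin{proof}
Fix a generic point $v$. Every linear function of the $s_\mu$ has the form $f=\Tr(AS(v))$ with a constant matrix $A$.
By Lemma~\ref{L:skl}, its Hamiltonian vector $\xi$ satisfies $\xi S=X_\xi S-SY_\xi$, where
$$
X_\xi(z)=\Tr_2\bigl(r(z-v)(I\otimes S(v)A)\bigr),\qquad Y_\xi(z)=\Tr_2\bigl(r(z-v)(I\otimes AS(v))\bigr),
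$$
and $\Tr_2$ is the trace over the second tensor factor. These matrices are traceless, so $\xi\det S=0$, and
$I_1,I_2$ are Casimir functions. A nonzero bracket in four variables with two independent Casimirs has rank two.
Hence the vectors $\xi$ span the tangent planes of the generic level surfaces.

The matrices $X_\xi,Y_\xi$ are holomorphic away from $v$, which gives tameness at the singular points of $S$.
They obey~(\ref{twist}), and their residues at $v$ are $-S(v)A/\pi$ and $-AS(v)/\pi$ up to scalar matrices.
Let $\xi'$ be tangent to the leaf, so that $S^{-1}\xi'S$ is traceless. The function under the residue
in~(\ref{pair}) is elliptic. Apart from the singular points of $S$, its only pole is $v$, with residue
$-\frac2\pi\Tr(A\,\xi'S(v))=-\frac2\pi\,\xi'f$. Therefore
$\sum_\gamma\varpi_\gamma(S)(\xi',\xi)=\frac2\pi\,\xi'f$.
\end{proof}

\section{Sklyanin's case: several poles}

Fix points $z_m$ and generic constants $\Delta_m$ with $\sum_{m=1}^d\Delta_m=0$, and put $z'=z-z_m$.
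The factors of~\cite{S08} are
\begin{multline*}
B_m=s_m^0\,\phi(\Delta_m,z')\,I+\frac1{\pi\imath}\Bigl[s_m^1e^{\pi\imath z'}\phi\Bigl(\frac\tau2+\Delta_m,z'\Bigr)\sigma_1\\
+s_m^2e^{\pi\imath z'}\phi\Bigl(\frac{1+\tau}2+\Delta_m,z'\Bigr)\sigma_2
+s_m^3\,\phi\Bigl(\frac12+\Delta_m,z'\Bigr)\sigma_3\Bigr].
\end{multline*}
The variables $\hat s_m^\mu$ used there are defined by $s_m^0=\hat s_m^0/\theta_{11}'$ and
$s_m^a=\hat s_m^a\,w_a(\Delta_m)/\theta_{11}'$.

For $L=B_d\cdots B_1$ we take the sum~(\ref{KP}) over $\Gamma$. In~\cite{S08}, $L$ is first conjugated to an elliptic
matrix on a double cover of $\Gamma$. The conjugating matrix is constant along the leaves considered here,
so by~(\ref{gauge}) this only doubles the sum.

\begin{theorem}\label{T:skl}
For each $m$ give $\hat s_m^0,\dots,\hat s_m^3$ the brackets~(\ref{skl}), and let variables with different $m$ commute.
Then $L=B_d\cdots B_1$ satisfies~(\ref{R}). The generic symplectic leaves have dimension $2d$ and are given by the $2d$
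conditions $\delta I_1(\hat s_m)=\delta I_2(\hat s_m)=0$. On them the bracket is inverse to $-\pi\omega_2$.
\end{theorem}

The constant $-\pi$ is not recorded in~\cite{S08}. It reflects the normalization of $r$, whose residue
is $-\mathcal P/\pi$ up to a scalar matrix.

\begin{proof}
Cancelling theta factors gives $\phi(w,\Delta)\phi(w+\Delta,z')=\phi(\Delta,z')\phi(w,z'+\Delta)$. Hence
\begin{equation}\label{shift}
B_m(z)=\frac{\phi(\Delta_m,z-z_m)}{\theta_{11}'}\;S_m(z-z_m+\Delta_m),
\end{equation}
where $S_m$ is Sklyanin's matrix with coefficients $\hat s_m^\mu$. (This kind of shift is familiar from the
theory of relativistic tops~\cite{LOZ14}.) Neither a fixed shift of $z$ nor a fixed scalar factor affects~(\ref{R}).
So each $B_m$ satisfies~(\ref{R}) by Lemma~\ref{L:skl}, and so does $L$ by the Leibniz rule.
The symplectic leaves are products of those in Lemma~\ref{L:dual}.

On such a leaf each $\det B_m$ is fixed, so the singular points do not move and Lemma~\ref{L:KP} applies.
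Each $B_m$ obeys~(\ref{twist}) up to constant scalar multipliers, so $(B_d|\cdots|B_1)$ is elliptic.
By~(\ref{prod}) and~(\ref{shift}),
$$
-\pi\omega_2=\frac\pi2\sum_m\sum_\gamma\varpi_\gamma(B_m)=\sum_m\frac\pi2\sum_\gamma\varpi_\gamma(S_m).
$$
By Lemma~\ref{L:dual}, the $m$-th term is inverse to the bracket of the $m$-th factor.
\end{proof}

\noindent\emph{Remark.} A generic solution $L$ of~(\ref{twist}) with simple poles at $z_1,\dots,z_d$ is such a product.
This is Theorem~5 of~\cite{S08}, and~(\ref{shift}) shortens its proof. Group the $2d$ zeros of $\det L$ into pairs
$a_m,b_m$, with representatives chosen so that $\sum(a_m+b_m)=2\sum z_m$. Put $\Delta_m=z_m-(a_m+b_m)/2$ and $t=(a_1-b_1)/2$.
Since $w_a(t)\ne0$, the value $S_1(t)$ can be prescribed freely, and $S_1(-t)$ is its adjugate.
Choose $S_1(t)$ with kernel $\ker L(a_1)$ and image $\ker L(b_1)$. Then $B_1$ and $L$ have the same kernels at $a_1$
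and $b_1$, and $B_1^{-1}(z_1)=0$. So $LB_1^{-1}$ is holomorphic at these three points. After $d$ steps we reach a
holomorphic solution of~(\ref{twist}), that is, a constant scalar, which we absorb into $B_d$.
The procedure only requires that no $\Delta_m$ be a period and that no $\det S_m$ vanish identically.
This holds for generic products, hence for generic $L$.

\end{document}
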